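\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ow}{\overline{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Reproducing kernels, similarity and weighted Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Hilbert spaces of holomorphic functions on the unit disk
that are, up to equivalence of norms, Bergman or Dirichlet spaces with a regular
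weight. The weight is recovered from the diagonal of the reproducing kernel.
As an application, we solve the Cowen--Douglas similarity problem for
hypercontractions of any order greater than one that satisfy a linear resolvent
bound, and we show that the resulting criterion fails at order one.
We also identify every de Branges--Rovnyak space formed in a standard weighted
Bergman space as an explicit weighted Dirichlet space, and we prove a partial
converse to Shimorin's theorem on superharmonic weights.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In the first part of this paper, we ask when a space given by a reproducing
kernel can also be given by a weight. Let $dA$ be normalized area measure on the
unit disk $\DD$. For a weight $\omega$, the \emph{weighted Bergman space}
$A^2_\omega$ consists of the holomorphic functions in $L^2(\omega\,dA)$, and the
\emph{weighted Dirichlet space} is $\cD_\omega:=\{f:f'\in A^2_\omega\}$.
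Equality of spaces always means equality as sets, with equivalent norms.

For the de Branges--Rovnyak kernels $(1-b(z)\overline{b(w)})/(1-z\ow)$, the
question goes back to Sarason \cite{Sa97}. Its isometric form was settled by
Mashreghi and Ransford \cite{MR21}. For equivalent norms and superharmonic
weights, see Luo \cite{Lu26} and the work cited there. Here we make no
assumption on the form of the kernel.

We use the notation
\begin{gather*}
\rho(z):=1-|z|^2,\qquad d\tau:=\frac{dA}{\rho^2},\qquad
\phi_w(z):=\frac{z-w}{1-\ow z},\\
t(z,w):=1-|\phi_w(z)|^2=\frac{\rho(z)\rho(w)}{|1-\ow z|^2}.
\end{gather*}
Let $\cH$ be a Hilbert space of holomorphic functions from $\DD$ to a separable
Hilbert space $E$, with a reproducing kernel $K$ such that $N(z):=K(z,z)$ is
invertible for each $z$. Its \emph{normalized kernel} is
\[
\hat K(z,w):=N(z)^{-1/2}K(z,w)N(w)^{-1/2}.
\]
We call a continuous kernel $Q$ \emph{localized} if, for some $\delta>0$, both
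of the kernels $(\rho(z)/\rho(w))^{\pm\delta}Q(z,w)$ define bounded operators on
$L^2(\tau;E)$, starting from compactly supported functions. For this it is enough
that $\|Q(z,w)\|\le Ct(z,w)^s$ for some $s>1/2$. Consider the following conditions.
\begin{itemize}
\item[(P)] Multiplication by $z$ is a power-bounded operator $M_z$ on $\cH$.
\item[(D)] There is a constant $C$ such that, whenever $f\in\cH$ and $f(w)=0$,
we have $f/(z-w)\in\cH$ and $\|f/(z-w)\|\le C\|f\|/\rho(w)$.
\item[(L)] The kernel $\hat K$ is localized.
\end{itemize}
Scalar spaces satisfying (D) on which $M_z$ is a contraction were studied by
Aleman, Richter and Sundberg \cite{ARS07}.

We call a weight \emph{regular} if $\omega\asymp e^{-\varphi}/\rho$, where
$\varphi\in C^2(\DD)$ and $\rho^2\partial\dbar\varphi\asymp1$. We do not require
it to be integrable. Such weights are familiar from the theory of sampling and
interpolation \cite{BO95}. They include $\rho^\beta$ for $\beta>-1$, and every
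positive superharmonic weight defines the same spaces as a regular one
(see the end of \S\ref{S:kernels}).

\begin{theorem}\label{T:main}
\textup{(a)} If $\cH$ satisfies \textup{(P)}, \textup{(D)} and \textup{(L)}, then
\[
\|f\|_{\cH}^2\asymp\int_\DD\bigl\langle K(z,z)^{-1}f(z),f(z)\bigr\rangle\,d\tau(z),
\]
and $\cH$ contains every holomorphic $f:\DD\to E$ for which the integral is finite.

\textup{(b)} A scalar space $\cH$ equals $A^2_\omega$ for some regular weight
$\omega$ if and only if it satisfies \textup{(P)}, \textup{(D)} and, for some
equivalent Hilbert-space norm, \textup{(L)}.
\end{theorem}

A space containing the constants equals $\cD_\omega$ exactly when its space of
derivatives, whose kernel is $\partial_z\dbar_wK$, equals $A^2_\omega$.
Thus part (b) also characterizes the Dirichlet spaces with regular weights.
Condition (L) gives at once that the integral in (a) is at most $C\|f\|_\cH^2$.
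The substance of (a) is the reverse inequality. The proof is in \S\ref{S:kernels}.

In the second part of the paper, we turn to similarity and to spaces of
de Branges--Rovnyak type. Recall that an operator $A$ belongs to the
\emph{Cowen--Douglas class} $B_n(\DD)$ if each $A-w$ $(w\in\DD)$ is surjective
with an $n$-dimensional kernel, and these kernels have dense span. They form a
Hermitian holomorphic vector bundle, which determines $A$ up to unitary
equivalence \cite{CD78}. The \emph{similarity problem} asks for a geometric
criterion for similarity; see \cite{CD78,Do09}.

Each such $A$ is unitarily equivalent to $M_z^*$ on a space $\cH$ as above, with
$E=\CC^n$. We call $A$ a \emph{hypercontraction of order $\alpha$} if
$(1-z\ow)^\alpha K(z,w)$ is a positive kernel. For $\alpha=1$ this means that
$\|A\|\le1$, and for $\alpha=2$ that $I-2A^*A+A^{*2}A^2\ge0$.

\begin{theorem}\label{T:similar}
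Let $A_1,A_2\in B_n(\DD)$ be hypercontractions of orders $\alpha_1,\alpha_2>1$.
Suppose that, for some $c>0$ and all vectors $h$,
\begin{equation}\label{E:resolvent}
\|(A_j^*-w)h\|\ge c(1-|w|)\|h\|\quad(w\in\DD,\ j=1,2).
\end{equation}
Then each $A_j^*$ is similar to a subnormal operator. Moreover, $A_1$ and $A_2$
are similar if and only if there is a holomorphic isomorphism between their
bundles that is uniformly bounded above and below. For $n=1$, this holds if and
only if their curvatures differ by the Laplacian of a bounded function.

The criterion fails if $\alpha_1=1$ is allowed, even when $A_2$ is the adjoint
of the Bergman shift.
\end{theorem}

The closest earlier results are those of Kwon--Treil \cite{KT09} and
Douglas--Kwon--Treil \cite{DKT13}; see also Ji--Sarkar \cite{JS12}.
They obtain this criterion, without assuming \eqref{E:resolvent}, when $A_1$ is
a hypercontraction of integer order and $A_2$ is the model backward shift of that
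same order. The proofs in \cite{KT09,DKT13} rest on a corona-type theorem. In
Theorem~\ref{T:similar}, neither operator need be a model operator, and the orders
need bear no relation to the size of the curvatures. For an earlier example on
the role of hypercontractivity, see \cite{JKX19}. The theorem is proved in
\S\ref{S:similar}.

Next, we replace the Szeg\H{o} kernel in the definition of a de Branges--Rovnyak
space by a Bergman kernel. This gives the \emph{sub-Bergman spaces} of Zhu
\cite{Zh96}. They have been identified when the symbol is a finite Blaschke
product \cite{Zh03,LZ23}. For approximation in these spaces see \cite{Ch18,AD24},
and for vector-valued versions see \cite{LS26}. The following theorem identifies
them for all symbols.

\begin{theorem}\label{T:dBR}
Let $\alpha>1$, let $B$ be a holomorphic function on $\DD$ whose values are strict
contractions between separable Hilbert spaces $E_*$ and $E$, and let $W:=I-BB^*$.
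The space $\cH_\alpha(B)$ with kernel $(I-B(z)B(w)^*)/(1-z\ow)^\alpha$ consists of
the holomorphic $f:\DD\to E$ for which
\begin{equation}\label{E:dBR}
|W(0)^{-1/2}f(0)|^2+\int_\DD|W^{-1/2}f'|^2\rho^\alpha\,dA
\end{equation}
is finite. This quantity is comparable to $\|f\|^2_{\cH_\alpha(B)}$, with constants
depending only on $\alpha$. In particular, for every holomorphic $b:\DD\to\DD$,
\[
\cH_\alpha(b)=\cD_\omega,\qquad\text{where}\quad
\omega(z)=\frac{(1-|z|^2)^\alpha}{1-|b(z)|^2}.
\]
\end{theorem}

Finally, Shimorin \cite{Sh02} proved that superharmonic weights give rise to
complete Pick kernels. Our last result is a partial converse. We write
$Lf:=(f-f(0))/z$. This operator is a contraction on the classical
de Branges--Rovnyak spaces, including those with row-valued symbols \cite{AM19}.
So it is power bounded on any space that equals one of them.

\begin{theorem}\label{T:Pick}
Let $\cH$ be a scalar space with a complete Pick kernel $K$, normalized by
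$K(z,0)=1$. Suppose that $L$ is power bounded on $\cH$, that the $\phi_w$ are
uniformly bounded multipliers of $\cH$, and that $|\hat K|^2\le Ct^s$ for some
$s>1/2$. Then $\cH=\cD_\omega$ for the superharmonic weight $\omega(z)=1/K(z,z)$.
\end{theorem}

Theorems~\ref{T:dBR} and~\ref{T:Pick} are proved in \S\ref{S:Dirichlet}.

\section{Localized kernels and weighted Bergman spaces}\label{S:kernels}

We write $L^2:=L^2(\tau;E)$, and use the same letter for a kernel and for its
integral operator. Let $x(z):=\log(1/\rho(z))$, and let $m$ be normalized arc
length on $\TT$. In polar coordinates,
\begin{equation}\label{E:polar}
dA=\rho\,dx\,dm.
\end{equation}
We shall use the standard estimate \cite[Theorem~1.7]{HKZ00}
\begin{equation}\label{E:FR}
\int_\DD\frac{\rho(w)^p}{|1-\ow z|^{2+p+q}}\,dA(w)\asymp\rho(z)^{-q}
\quad(p>-1,\ q>0).
\end{equation}
It gives $\int t(z,w)^s\rho(w)^{1/2\pm\delta}\,d\tau(w)\le C\rho(z)^{1/2\pm\delta}$
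whenever $0<\delta<s-1/2$. Schur's test, with the function $\rho^{1/2}$, then shows
that kernels bounded by $Ct^s$ are localized, as asserted in \S\ref{S:intro}.

The first two lemmas adapt the IMS localization formula for Schr\"odinger
operators (see \cite{Si83}). What matters is that the error in the first is of
order $\eps^2$, and not merely $\eps$.

\begin{lemma}\label{L:cutoff}
Let $Q$ be localized, and let $\psi\in C_c^\infty(\RR)$ be even. For $\eps>0$, the kernel
\[
\bigl[\psi\bigl(\eps(x(z)-x(w))\bigr)-\psi(0)\bigr]Q(z,w)
\]
defines an operator on $L^2$ of norm at most $C\eps^2$.
\end{lemma}

\begin{proof}
Let $u,v\in L^2$ be compactly supported unit vectors, and set
\[
F(\zeta):=\iint e^{\zeta(x(z)-x(w))}\langle Q(z,w)u(w),v(z)\rangle\,d\tau(w)\,d\tau(z).
\]
This entire function is bounded on the strip $|\re\zeta|\le\delta$, and on the
boundary lines it has a bound independent of $u,v$. By the three-lines theorem and
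Cauchy's estimate, $F$ and $F''$ are bounded on $i\RR$ independently of $u,v$. In
particular, $Q$ itself is a bounded operator. Write
$\psi(y)=\int g(\xi)\cos(\xi y)\,d\xi$, where $g$ is a Schwartz function.
The quantity to be estimated is
\[
\int_\RR\Bigl(\frac{F(i\eps\xi)+F(-i\eps\xi)}{2}-F(0)\Bigr)g(\xi)\,d\xi,
\]
and its modulus is at most $C\eps^2\int\xi^2|g(\xi)|\,d\xi$.
\end{proof}

Fix a real even function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.
For $0<\eps\le1$ and $a\in\RR$, put $\chi_a(z):=\chi(\eps(x(z)-a))$.
Constants denoted by $C$ never depend on $\eps$.

\begin{lemma}\label{L:synthesis}
Let $S:\cH\to L^2$ be a bounded operator of the form $(Sf)(z)=S_zf$, where
$S_z:\cH\to E$ depends continuously on $z$, and suppose that the kernel $S_zS_w^*$
of $SS^*$ is localized. Let $T$ be power bounded on $\cH$. Given a continuous map
$w\mapsto h_w$ from $\DD$ to $\cH$ with $\int\|h_w\|^2\,dA<\infty$, define
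\[
F(z):=\int_\DD\chi_{x(w)}(z)\,S_z(I-\ow T)^{-1}h_w\,dA(w).
\]
Then $F\in L^2$ and, for all $u\in L^2$,
\[
|\langle F,u\rangle|\le C\Bigl(\int_\DD\|h_w\|^2\,dA\Bigr)^{1/2}
\bigl(\eps^{-1/2}\|S^*u\|+\eps^{1/2}\|u\|\bigr).
\]
The same is true with $(I-wT)^{-1}$ in place of $(I-\ow T)^{-1}$.
\end{lemma}

\begin{proof}
It suffices to treat compactly supported $u$. Then $w$ also ranges over a compact
set, and Fubini's theorem gives
\[
\langle F,u\rangle=\int_\DD\bigl\langle h_w,(I-wT^*)^{-1}S^*(\chi_{x(w)}u)\bigr\rangle\,dA(w).
\]
By Parseval's identity, for $g\in\cH$ and $0\le r<1$,
\[
\int_\TT\|(I-r\zeta T^*)^{-1}g\|^2\,dm(\zeta)
=\sum_{j\ge0}r^{2j}\|T^{*j}g\|^2\le\frac{C\|g\|^2}{1-r^2},
\]
and likewise with $\overline\zeta$ in place of $\zeta$. Using the Cauchy--Schwarz
inequality and \eqref{E:polar}, we obtain
\[
|\langle F,u\rangle|^2\le C\int_\DD\|h_w\|^2\,dA\int_\RR\|S^*(\chi_au)\|^2\,da.
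\]
Now $\int\chi_a(z)\chi_a(w)\,da=\eps^{-1}(\chi*\chi)(\eps(x(z)-x(w)))$.
So, by Lemma~\ref{L:cutoff} with $Q=SS^*$ and $\psi=\chi*\chi$, the last integral
is at most $C\eps^{-1}(\|S^*u\|^2+\eps^2\|u\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,\textup{(a)}]
Let $K_w:E\to\cH$ be the adjoint of evaluation at $w$. It is antiholomorphic in $w$,
and $K(z,w)=K_z^*K_w$. Put $Sf:=N^{-1/2}f$. For compactly supported $u\in L^2$,
\[
\Bigl\|\int_\DD K_wN(w)^{-1/2}u(w)\,d\tau(w)\Bigr\|^2=\langle\hat Ku,u\rangle.
\]
Hence, by (L), the operator $S:\cH\to L^2$ is bounded and $SS^*=\hat K$.
It is injective, and its range lies in the closed subspace
\[
\cA:=\{u\in L^2: N^{1/2}u\text{ is holomorphic}\}.
\]
We must show that the range is all of $\cA$, or equivalently that $S^*$ is bounded
below on $\cA$.

The orthogonal projection of $\cH$ onto $\{h:h(w)=0\}$ is $I-\Pi_w$, where
$\Pi_w:=K_wN(w)^{-1}K_w^*$. If $h(w)=0$, then (D) gives
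\[
|N(w)^{-1/2}h'(w)|\le\|h/(z-w)\|\le C\|h\|/\rho(w).
\]
Taking adjoints, we get
\begin{equation}\label{E:curvature}
\|(I-\Pi_w)(\dbar_wK_w)N(w)^{-1/2}\|\le C/\rho(w).
\end{equation}

Let $u=N^{-1/2}f\in\cA$, and define $p_w:=K_wN(w)^{-1}f(w)\in\cH$.
Then $p_w(w)=f(w)$ and $\|p_w\|=|u(w)|$. As $f$ is holomorphic and
$\dbar N(w)=K_w^*\dbar_wK_w$,
\[
g_w:=\dbar_wp_w=(I-\Pi_w)(\dbar_wK_w)N(w)^{-1}f(w).
\]
Thus $g_w(w)=0$ and $\|g_w\|\le C|u(w)|/\rho(w)$. By (D), the function
\[
h_w:=\frac{g_w}{\phi_w}=\rho(w)\frac{g_w}{z-w}-\ow g_w
\]
belongs to $\cH$ and satisfies the same estimate. It depends continuously on $w$,
because each $M_z-w$ is bounded below. We have
\begin{equation}\label{E:hw}
\frac{g_w}{z-w}=(I-\ow M_z)^{-1}h_w,\qquad\int_\DD\|h_w\|^2\,dA\le C\|u\|^2.
\end{equation}

Fix $z\in\DD$. The function $\Phi(w):=\chi_{x(w)}(z)\,p_w(z)$ is smooth and
compactly supported in $\DD$, and $\Phi(z)=f(z)$. By the Cauchy--Pompeiu formula,
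$f(z)=\int\dbar\Phi(w)(z-w)^{-1}\,dA(w)$. Multiplying by $N(z)^{-1/2}$, we find
that $u=F+G$, where
\begin{align*}
F(z)&:=\int_\DD\chi_{x(w)}(z)\frac{(Sg_w)(z)}{z-w}\,dA(w),\\
G(z)&:=-\eps\int_\DD\chi'\bigl(\eps(x(z)-x(w))\bigr)
\frac{w}{\rho(w)}\frac{(Sp_w)(z)}{z-w}\,dA(w).
\end{align*}
By (P) and \eqref{E:hw}, Lemma~\ref{L:synthesis} applies to $F$.

The integrand defining $G$ vanishes outside the set $\Omega_z$ where
$1\le|x(z)-x(w)|\le2/\eps$. Since $|1-\ow z|\ge(\rho(z)+\rho(w))/2$, we have
$t(z,w)\le\cosh^{-2}(1/2)$ on $\Omega_z$, and so $|z-w|\ge\tanh(1/2)|1-\ow z|$ there.
Also, the mean of $|1-\ow z|^{-2}$ over the circle $|w|=r$ is at most $1/(1-r^2)$.
By \eqref{E:polar}, it follows that $\int_{\Omega_z}|z-w|^{-2}\,dA(w)\le C/\eps$.
The Cauchy--Schwarz inequality now gives
\[
|G(z)|^2\le C\eps\int_\DD|(Sp_w)(z)|^2\,d\tau(w).
\]
Integrating in $z$ and using $\|Sp_w\|\le\|S\|\,|u(w)|$, we get
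$\|G\|\le C\eps^{1/2}\|u\|$. Therefore
\[
\|u\|^2=\langle F,u\rangle+\langle G,u\rangle
\le C\eps^{-1/2}\|u\|\,\|S^*u\|+C\eps^{1/2}\|u\|^2.
\]
Fixing $\eps$ so that $C\eps^{1/2}\le1/2$, we see that $S^*$ is bounded below on $\cA$.
\end{proof}

For part (b) we need Ohsawa's form of H\"ormander's estimate; see \cite{Oh94,BO95}.

\begin{lemma}\label{L:dbar}
Let $\omega=e^{-\varphi}/\rho$, where $\varphi\in C^2(\DD)$ and
$\rho^2\partial\dbar\varphi\ge c>0$. If $\rho g\in L^2(\omega\,dA)$, then there is
a solution of $\dbar u=g$ with
\[
\int_\DD|u|^2\omega\,dA\le C\int_\DD|\rho g|^2\omega\,dA,
\]
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}\,\textup{(b)}]
Suppose first that (P), (D) and (L) hold. By part (a), $\cH=A^2_\omega$, where
$\omega=e^{-\varphi_0}/\rho$ and $\varphi_0:=\log(\rho N)$. We must show that
$\omega$ is regular. Write $\widetilde\Delta:=\rho^2\partial\dbar$. The square of
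the left side of \eqref{E:curvature} is $\partial\dbar\log N$, so
$\widetilde\Delta\varphi_0$ is bounded.

Let $(\mu_aF)(w)$ denote the mean of $F\circ\phi_{-w}$ over the circle $\{x=a\}$,
and let $r_a$ be the radius of this circle. Then $\mu_a\log\rho=\log\rho-a$, and
$\int F\,d\tau=\int_0^\infty e^a(\mu_aF)(w)\,da$ for $F\ge0$. Since
$\log|K(\cdot,w)|$ is subharmonic,
\[
\bigl(\mu_a\log|\hat K(\cdot,w)|^2\bigr)(w)\ge(\varphi_0-\mu_a\varphi_0)(w)-a.
\]
By Jensen's inequality, it follows that
\[
\int_0^\infty e^{(\varphi_0-\mu_a\varphi_0)(w)}\,da
\le\int_\DD|\hat K(z,w)|^2\,d\tau(z)\le\|S\|^2.
\]
With $R:=e\|S\|^2$, a second use of Jensen's inequality gives
\[
\frac1R\int_0^R(\mu_a\varphi_0-\varphi_0)(w)\,da\ge1\quad(w\in\DD).
\]
On the other hand, Green's formula says that
\begin{equation}\label{E:Green}
(\mu_a\varphi_0-\varphi_0)(w)
=\int_\DD\log^+\frac{r_a^2}{|\phi_w(z)|^2}\,\widetilde\Delta\varphi_0(z)\,d\tau(z).
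\end{equation}
So there is a radial integrable function $q\ge0$, supported in $\{x\le R\}$, such
that $\int q(\phi_w(z))\widetilde\Delta\varphi_0(z)\,d\tau(z)\ge1$ for all $w$. Set
\[
\varphi(w):=\Bigl(\int_\DD q\,d\tau\Bigr)^{-1}\int_\DD q(\phi_w(z))\varphi_0(z)\,d\tau(z).
\]
This is an average of the smooth functions $\mu_a\varphi_0$ with $a\le R$, so
$\varphi-\varphi_0$ is bounded, by \eqref{E:Green}. The invariant means $\mu_a$
commute with $\widetilde\Delta$, so $\widetilde\Delta\varphi\asymp1$. Thus $\omega$
is regular.

Conversely, let $\cH=A^2_\omega$, where $\omega=e^{-\varphi}/\rho$ and
$\widetilde\Delta\varphi\asymp1$. We use the norm of $L^2(\omega\,dA)$, for which
(P) is clear. On the disk $U_w:=\{|\phi_w|<1/2\}$ we have $\rho\asymp\rho(w)$ and,
by the Riesz decomposition, $\varphi=2\re F_w+O(1)$ with $F_w$ holomorphic, uniformly
in $w$. Applying the corresponding unweighted inequalities to $fe^{-F_w}$ on $U_w$,
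we obtain $|f(w)|^2\rho(w)^2\omega(w)\le C\|f\|^2$ and, if $f(w)=0$, also
$\|f/\phi_w\|\le C\|f\|$. The latter implies (D).

Next, let $\theta$ be the composition with $\phi_w$ of a fixed smooth function
supported in $\{|z|<1/2\}$ and equal to $1$ near $0$. Use Lemma~\ref{L:dbar} to solve
$\dbar u=e^{F_w}\dbar\theta/\phi_w$. Then $f:=\theta e^{F_w}-\phi_wu$ is holomorphic,
with $f(w)=e^{F_w(w)}$ and $\|f\|^2\le C\rho(w)$. Together with the previous
paragraph, this proves that $N\asymp1/(\rho^2\omega)$.

Consequently, (L) amounts to the boundedness of $\rho^{\mp\delta}P\rho^{\pm\delta}$
on $L^2(\omega\,dA)$, where $P$ is the orthogonal projection onto $A^2_\omega$.
These two operators are adjoint to each other, and we bound one of them by an
argument like that of \cite{BC00}. Let $\psi:=(\rho+\eta)^{-\delta}$, where $\eta>0$.
Then $\psi$ is bounded, $\log\psi$ is subharmonic, and $\rho|\dbar\psi|\le\delta\psi$.
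Let $f=Pv$. Lemma~\ref{L:dbar}, applied with $\varphi+2\log\psi$, yields a solution
of $\dbar u=f\dbar(\psi^2)$ with $\|u/\psi\|\le C\delta\|\psi f\|$, where $C$ is
independent of $\delta$ and $\eta$. As $\psi^2f-u\in A^2_\omega$,
\[
\|\psi f\|^2=\langle v,\psi^2f-u\rangle+\langle f,u\rangle
\le(1+C\delta)\|\psi v\|\,\|\psi f\|+C\delta\|\psi f\|^2.
\]
If $C\delta\le1/2$, then $\|\psi Pv\|\le3\|\psi v\|$. It remains to let $\eta\to0$.
\end{proof}

\begin{remarks}
(i) The constants in part (a) depend only on those in (P), (D) and (L). In
particular, they do not depend on the dimension of $E$.

(ii) Let $\omega$ be positive and superharmonic, and let
$\widetilde\omega(w):=\int q(\phi_w(z))\omega(z)\,d\tau(z)$, where $q\ge0$ is now a
smooth radial bump with $\int q\,d\tau=1$. Then $\widetilde\omega$ is superharmonic
and $\widetilde\omega\le\omega$. The submean inequality for $|f|^2$ and Fubini's
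theorem show that $A^2_{\widetilde\omega}=A^2_\omega$. The weak Harnack inequality
gives $\rho|\nabla\widetilde\omega|+|\widetilde\Delta\widetilde\omega|\le C\widetilde\omega$.
Hence $\varphi:=-\log(\rho\widetilde\omega)$ satisfies
$1\le\widetilde\Delta\varphi\le C$, and $\widetilde\omega$ is regular.
\end{remarks}

\section{Similarity of hypercontractions}\label{S:similar}

We begin with the example needed for the last assertion of Theorem~\ref{T:similar}.
It is built from a conditional basis, a familiar source of counterexamples in
similarity theory (compare \cite{MS65}). Here $A^2$ is the unweighted Bergman space.

\begin{lemma}\label{L:example}
There is a scalar space $\cH\supsetneq A^2$ satisfying \textup{(D)}, on which $M_z$
is a contraction, and whose kernel satisfies $K(z,z)\asymp\rho(z)^{-2}$.
\end{lemma}

\begin{proof}
By Babenko's theorem \cite{Ba48}, the functions $1,e^{i\theta},e^{-i\theta},\dots$
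form a Schauder basis $(e_j)_{j\ge0}$ of $X:=L^2((-\pi,\pi),|\theta|^{1/2}d\theta)$.
The vectors $e_j$, the coordinate functionals $e_j^*$ and the partial-sum
projections are uniformly bounded. The function $v:=|\theta|^{-1/2}$ belongs to $X$,
but $\sum|e_j^*(v)|^2=\infty$.

For $\psi\in L^2(\TT;X)$, put $\psi_j:=e_j^*\circ\psi$ and $h_j:=z^{2^j}\psi_j$.
Let $\cN$ be the closed subspace of those $\psi$ for which every $h_j$ lies in the
Hardy space $H^2$. For $\psi\in\cN$, define
\[
(\Lambda\psi)(z):=\sum_{j\ge0}2^{j/2}z^{2^j}h_j(z)\quad(z\in\DD).
\]
Since $|h_j|\le C\|\psi\|\rho^{-1/2}$ and $\sum2^{j/2}|z|^{2^j}\le C\rho(z)^{-1/2}$,
we have $|\Lambda\psi|\le C\|\psi\|/\rho$. Let $\cH:=A^2+\Lambda\cN$, with the
quotient norm from $A^2\oplus\cN$. Then $K(z,z)\asymp\rho(z)^{-2}$. As
$\Lambda(z\psi)=z\Lambda\psi$, the operator $M_z$ is a contraction. Taking $\psi$
to be the constant $v$, we obtain
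\[
\sum_je_j^*(v)2^{j/2}z^{2^{j+1}}\in\cH\setminus A^2.
\]

It remains to prove (D). Fix $w\in\DD$, and let $J$ be the largest integer with
$2^J\rho(w)\le1$. Put
\[
s(z):=\frac{\rho(w)^{1/2}}{1-\ow z},\qquad c(z):=\frac{\rho(w)}{1-\ow z},\qquad
s_j:=\overline z^{2^j}s\in L^2(\TT).
\]
Then $s$ and the $s_j$ are unit vectors, $|c|\le2$ and $c(w)=1$. Given $\psi\in\cN$, let
\[
a_j:=\langle\psi_j,s_j\rangle=\rho(w)^{1/2}h_j(w),\qquad
\psi^0:=c\sum_ja_js_je_j.
\]
We claim that, with $C$ independent of $w$,
\begin{equation}\label{E:claim}
\|\psi^0\|+\|\Lambda\psi^0\|_{A^2}\le C\|\psi\|.
\end{equation}
Note that $\Lambda\psi^0=cs\sum_ja_j2^{j/2}z^{2^j}$. We split both sums at $J$.

Consider first $j\le J$. The orthogonal projections onto $s_j$ and onto $s$ differ
in norm by $(1-|w|^{2^{j+1}})^{1/2}\le2^{(j-J)/2}$. So, with
$\xi:=\int\psi\overline s\,dm\in X$,
\[
\Bigl\|\sum_{j\le J}a_js_je_j\Bigr\|
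\le\Bigl\|\sum_{j\le J}e_j^*(\xi)e_j\Bigr\|_X+C\|\psi\|\sum_{j\le J}2^{(j-J)/2}
\le C\|\psi\|.
\]
The corresponding part of $\Lambda\psi^0$ has $A^2$-norm at most
$C2^{J/2}\|cs\|_{A^2}\|\psi\|\le C\|\psi\|$, because $\|cs\|_{A^2}=\rho(w)^{1/2}$.

Now consider $j,k>J$, and let $\gamma_{jk}:=|\langle s_j,s_k\rangle|=|w|^{|2^j-2^k|}$.
For $j\ne k$, this is at most $\exp(-2^{\max(j,k)-J-3})$. Thus $(\gamma_{jk})$ has
uniformly bounded row sums, and acts boundedly on $\ell^2$. It follows that
\[
\sum_{j>J}|a_j|^2\le C\sum_{j>J}\Bigl\|\int\psi\overline{s_j}\,dm\Bigr\|_X^2
\le C\|\psi\|^2.
\]
The Gram matrix of the vectors $s_je_j$ is bounded entrywise by $C\gamma_{jk}$.
So is that of the functions $2^{j/2}z^{2^j}s$ in $A^2$, since only Taylor
coefficients of index at least $2^{\max(j,k)}$ contribute to their inner products.
This proves \eqref{E:claim}.

By construction $z^{2^j}\psi^0_j=a_jcs$, which takes the value $h_j(w)$ at $w$.
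Hence $\psi^1:=(\psi-\psi^0)/\phi_w$ belongs to $\cN$, and $\|\psi^1\|\le C\|\psi\|$.
Suppose that $f=f_0+\Lambda\psi$ vanishes at $w$, where $f_0\in A^2$. Then
$f_0+\Lambda\psi^0\in A^2$ also vanishes at $w$, and
\[
f/\phi_w=(f_0+\Lambda\psi^0)/\phi_w+\Lambda\psi^1.
\]
Division by $\phi_w$ is uniformly bounded in $A^2$, so
$\|f/\phi_w\|_\cH\le C\|f\|_\cH$. Finally,
$f/(z-w)=(I-\ow M_z)^{-1}(f/\phi_w)$, which gives (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:similar}]
Represent $A_j$ as $M_z^*$ on a space $\cH_j$ with kernel $K^j$ and diagonal $N_j$.
Applying the Cauchy--Schwarz inequality to the positive kernel
$(1-z\ow)^{\alpha_j}K^j$, we obtain $\|\hat{K^j}\|\le t^{\alpha_j/2}$.
As $\alpha_j>1$, condition (L) holds. Multiplying that same kernel by the positive
kernel $(1-z\ow)^{1-\alpha_j}$ shows that $M_z$ is a contraction, so (P) holds.
The range of $M_z-w$ has codimension $n$, so it equals $\{f:f(w)=0\}$, and
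\eqref{E:resolvent} becomes (D). Thus Theorem~\ref{T:main}\,(a) applies. In
particular, $A_j^*$ is similar to the restriction of the normal operator $M_z$ on
$L^2$ to an invariant subspace.

We have $\ker(A_j-\ow)=K^j_w\CC^n$. So a holomorphic isomorphism of the bundles has
the form $K^2_we\mapsto K^1_w\Psi(w)^*e$, with $\Psi:\DD\to GL_n(\CC)$ holomorphic.
It is bounded above and below exactly when $\Psi N_1\Psi^*\asymp N_2$, that is, when
\[
\Psi^*N_2^{-1}\Psi\asymp N_1^{-1}.
\]
In that case, by Theorem~\ref{T:main}\,(a), multiplication by $\Psi$ is an
isomorphism of $\cH_1$ onto $\cH_2$, and it intertwines the two shifts. Conversely,
any similarity restricts to such a bundle isomorphism, and its adjoint is then
multiplication by $\Psi$.

For $n=1$, a function $\Psi$ as above exists if and only if $\log(N_2/N_1)$ is the
sum of a harmonic function and a bounded one. Since the curvature of $A_j$ at $\ow$
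is $-\partial\dbar\log N_j(w)$, this is the stated condition.

Lastly, let $\cH_1$ be the space of Lemma~\ref{L:example} and let $\cH_2=A^2$.
By (D), the contraction $A_1$ lies in $B_1(\DD)$ and satisfies \eqref{E:resolvent}.
The bundle condition holds with $\Psi=1$. A similarity would give $\Psi\cH_1=A^2$
with $|\Psi|\asymp1$, and hence $\cH_1=A^2$, which is false.
\end{proof}

\section{De Branges--Rovnyak spaces and complete Pick spaces}\label{S:Dirichlet}

We shall use the Schwarz--Pick inequality for a holomorphic map $\gamma$ from $\DD$
into the open unit ball of a Hilbert space:
\begin{equation}\label{E:SP}
\frac{|\gamma'|^2}{1-|\gamma|^2}
+\frac{|\langle\gamma',\gamma\rangle|^2}{(1-|\gamma|^2)^2}\le\frac1{\rho^2}.
\end{equation}

Theorem~\ref{T:dBR} has a direct proof, based on superharmonicity. Let
$dA_\alpha:=(\alpha-1)\rho^{\alpha-2}dA$, and write $\|\cdot\|_\alpha$ and
$\langle\cdot,\cdot\rangle_\alpha$ for the norm and inner product of $L^2(A_\alpha)$.
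The orthogonal projection $P_\alpha$ onto the holomorphic functions has kernel
$(1-z\ow)^{-\alpha}$. The scalar case of the next lemma is known, and goes back to
Zhu \cite{Zh96}.

\begin{lemma}\label{L:range}
The space $\cH_\alpha(B)$ is the range of the map $v\mapsto P_\alpha(W^{1/2}v)$ on
$L^2(A_\alpha;E)$. Its norm is equivalent to the range norm, with constants
depending only on $\alpha$.
\end{lemma}

\begin{proof}
Let $M_B$ be multiplication by $B$ between the holomorphic subspaces of
$L^2(A_\alpha;E_*)$ and $L^2(A_\alpha;E)$. Then $\cH_\alpha(B)$ is the range space of
$(I-M_BM_B^*)^{1/2}$. For holomorphic $h\in L^2(A_\alpha;E)$,
\[
\langle(I-M_BM_B^*)h,h\rangle_\alpha
=\|W^{1/2}h\|_\alpha^2+\|(I-P_\alpha)B^*h\|_\alpha^2.
\]
The function $(I-P_\alpha)B^*h$ is the solution of least norm of $\dbar u=B'^*h$.
By Lemma~\ref{L:dbar}, applied to each coordinate, its norm is at most
$C\|\rho B'^*h\|_\alpha$. Applying \eqref{E:SP} to $z\mapsto B(\overline z)^*e$ for
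unit vectors $e$, we get $\rho^2B'B'^*\le W$. Hence the quadratic form above is
comparable to $\|W^{1/2}h\|_\alpha^2$. The result now follows from Douglas's
range-inclusion lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dBR}]
For each $e\in E$, the function $\langle We,e\rangle$ is superharmonic. Put
$\delta:=(\alpha-1)/2$. Integrating over hyperbolic circles, we obtain
\begin{equation}\label{E:super}
\int_\DD W\,dA_\alpha\le W(0),\qquad
\int_\DD t(z,w)^{1+\delta}W(w)\,d\tau(w)\le\frac1\delta W(z).
\end{equation}

Let $f=P_\alpha(W^{1/2}v)$. The first inequality gives
$|W(0)^{-1/2}f(0)|\le\|v\|_\alpha$. Differentiating under the integral sign and
using the Cauchy--Schwarz inequality, we have
\[
|\langle f'(z),e\rangle|^2\le\alpha^2
\int_\DD\frac{\langle We,e\rangle\rho^{-\delta}}{|1-z\ow|^{2+2\delta}}\,dA_\alpha(w)
\int_\DD\frac{|v|^2\rho^{\delta}}{|1-z\ow|^{2+2\delta}}\,dA_\alpha(w).
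\]
By \eqref{E:super}, the first integral is at most
$C\rho(z)^{-1-\delta}\langle W(z)e,e\rangle$. As $e$ is arbitrary,
\[
|W(z)^{-1/2}f'(z)|^2\rho(z)^\alpha
\le C\int_\DD\frac{\rho(z)^\delta\rho(w)^\delta}{|1-z\ow|^{2+2\delta}}\,|v(w)|^2\,dA_\alpha(w).
\]
Integrating in $z$ and using \eqref{E:FR}, we see that \eqref{E:dBR} is at most
$C\|v\|_\alpha^2$.

Conversely, let $f$ be holomorphic, and suppose that \eqref{E:dBR} is at most $1$.
By \eqref{E:SP}, the gradient of $\log\langle We,e\rangle$ has modulus at most
$2/\rho$, so $W\asymp W(0)$ on $\{|z|\le1/2\}$. It follows that, for $E$-valued
polynomials $h$,
\begin{equation}\label{E:back}
|W(0)^{1/2}h(0)|+\|W^{1/2}Lh\|_\alpha\le C\|W^{1/2}h\|_\alpha.
\end{equation}
Indeed, the first term and the contribution of $\{|z|\le1/2\}$ are estimated by
expanding $W(0)^{1/2}h$ in a Taylor series. Elsewhere we use
$|W^{1/2}Lh|\le2|W^{1/2}h|+2|W^{1/2}h(0)|$ and \eqref{E:super}. Define
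\[
\ell(h):=\langle f(0),h(0)\rangle+\int_\DD\langle f',Lh\rangle\rho^{\alpha-1}\,dA.
\]
By \eqref{E:back}, the integral converges absolutely and
$|\ell(h)|\le C\|W^{1/2}h\|_\alpha$. So there exists $v$ with $\|v\|_\alpha\le C$
such that $\ell(h)=\langle W^{1/2}v,h\rangle_\alpha$ for all polynomials $h$. Now
\[
j\int_\DD|z|^{2j-2}\rho^{\alpha-1}\,dA
=\frac{j!\,\Gamma(\alpha)}{\Gamma(j+\alpha)}=\|z^j\|_\alpha^2\quad(j\ge1).
\]
Taking $h=z^je$ for $j\ge0$, we deduce that $f$ and $P_\alpha(W^{1/2}v)$ have the
same Taylor coefficients. Lemma~\ref{L:range} finishes the proof.
\end{proof}

For the last theorem we return to the method of \S\ref{S:kernels}, with the
backward shift in the role of the power-bounded operator.

\begin{proof}[Proof of Theorem~\ref{T:Pick}]
A normalized complete Pick kernel has the form
$K(z,w)=1/(1-\langle\gamma(z),\gamma(w)\rangle)$, where $\gamma$ is a holomorphic map
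into the open unit ball of $\ell^2$ with $\gamma(0)=0$ (see \cite{AM02}). Thus
$\omega=1-|\gamma|^2$ is superharmonic, and $\omega\ge\rho$ by Schwarz's lemma.
Put $Sf:=\rho\,\omega^{1/2}f'$.

We first check that $SS^*$ is localized. We have
\[
\partial_z\dbar_wK=K^2\langle\gamma'(z),\gamma'(w)\rangle
+2K^3\langle\gamma'(z),\gamma(w)\rangle\langle\gamma(z),\gamma'(w)\rangle.
\]
Since $|\gamma(z)-\gamma(w)|^2+\omega(z)+\omega(w)=2\re(1/K)$, inequality
\eqref{E:SP} gives
\[
\rho(z)|\langle\gamma'(z),\gamma(w)\rangle|
\le\omega(z)^{1/2}|\gamma(z)-\gamma(w)|+\omega(z)
\le2\omega(z)^{1/2}|K|^{-1/2}.
\]
The same holds with $z,w$ interchanged. Consequently
\[
\rho(z)\rho(w)\sqrt{\omega(z)\omega(w)}\,|\partial_z\dbar_wK|
\le9|K|^2\omega(z)\omega(w)=9|\hat K|^2\le Ct^s.
\]
So $S:\cH\to L^2$ is bounded and $SS^*$ is localized. In particular,
$\cH\subset\cD_\omega$.

Next, let $c_w(z):=\rho(w)/(1-\ow z)=1+\ow\phi_w(z)$. These functions are uniformly
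bounded multipliers. The operator $L_w:=(I-wL)^{-1}L$ has norm at most $C/\rho(w)$,
and $L_wf=(f-f(w))/(z-w)$. Apply the identity
\[
f(w)c_w=\rho(w)\bigl(L_w(\phi_wf)-\phi_wL_wf\bigr)
\]
to the normalized reproducing kernel at $w$. We obtain $\|c_w\|\le C\omega(w)^{1/2}$,
and therefore
\begin{equation}\label{E:cw}
|c_w(z)|\le C\bigl(\omega(w)/\omega(z)\bigr)^{1/2}.
\end{equation}
The functions $q_w:=\omega(w)^{-1/2}z(2-\ow z)\phi_wc_w$ are thus uniformly bounded
in $\cH$. They depend continuously on $w$, because each $I-\ow M_z$ is invertible.
Since $\rho(w)L_wq_w=\omega(w)^{-1/2}z(2-\ow z)c_w^2$, differentiation gives
\[
Q(z,w):=\rho(w)(SL_wq_w)(z)
=2\Bigl(\frac{\omega(z)}{\omega(w)}\Bigr)^{1/2}\frac{\rho(z)\rho(w)^2}{(1-\ow z)^3}.
\]
By \eqref{E:cw} we have $|Q|\le Ct$, so $Q$ is localized as well.

Now let $f\in\cD_\omega$, and set $u:=\rho\,\omega^{1/2}f'$. As $\omega\ge\rho$, the
reproducing formula $f'(z)=2\int f'(w)\rho(w)(1-\ow z)^{-3}\,dA(w)$ is valid.
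It says that $Qu=u$. Define
\[
F(z):=\int_\DD\chi_{x(w)}(z)Q(z,w)u(w)\,d\tau(w).
\]
By Lemma~\ref{L:cutoff}, $\|F-u\|\le C\eps^2\|u\|$. Also, $F$ has the form considered
in Lemma~\ref{L:synthesis}, with $T=L$ and $h_w=u(w)Lq_w/\rho(w)$. Hence
\[
\|u\|^2\le C\eps^{-1/2}\|u\|\,\|S^*u\|+C\eps^{1/2}\|u\|^2.
\]
Choosing $\eps$ small, we see that $S^*$ is bounded below on the closed subspace
$\rho\,\omega^{1/2}A^2_\omega$ of $L^2$. So $S$ maps $\cH$ onto this subspace.
As $\cH$ contains the constants, $\cH=\cD_\omega$.
\end{proof}

\begin{remarks}
(i) Theorem~\ref{T:dBR} determines all inclusions between the spaces
$\cH_\alpha(B)$ for a given $\alpha$. We have $\cH_\alpha(B_1)\subset\cH_\alpha(B_2)$
if and only if $I-B_1B_1^*\le C(I-B_2B_2^*)$ on $\DD$. Sufficiency follows from
\eqref{E:dBR}, and necessity from comparing the diagonals of the kernels.

(ii) Theorem~\ref{T:Pick} is not a full converse to Shimorin's theorem. The kernels
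$(1-z\ow)^{-s}$ satisfy its hypotheses for $1/2<s\le1$, but the kernel of the
classical Dirichlet space does not. We have not determined whether the restriction
$s>1/2$ can be relaxed.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AM02}
J.~Agler and J.~E. McCarthy.
\newblock {\em Pick interpolation and Hilbert function spaces}.
\newblock American Mathematical Society, Providence, 2002.

\bibitem{AD24}
A.~Aleman and F.~Dahlin.
\newblock Generalized de Branges--Rovnyak spaces.
\newblock arXiv:2405.07016.

\bibitem{AM19}
A.~Aleman and B.~Malman.
\newblock Hilbert spaces of analytic functions with a contractive backward shift.
\newblock {\em J. Funct. Anal.}, 277:157--199, 2019.

\bibitem{ARS07}
A.~Aleman, S.~Richter, and C.~Sundberg.
\newblock Analytic contractions, nontangential limits, and the index of invariant subspaces.
\newblock {\em Trans. Amer. Math. Soc.}, 359:3369--3407, 2007.

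\bibitem{Ba48}
K.~I. Babenko.
\newblock On conjugate functions.
\newblock {\em Dokl. Akad. Nauk SSSR}, 62:157--160, 1948.

\bibitem{BC00}
B.~Berndtsson and Ph.~Charpentier.
\newblock A Sobolev mapping property of the Bergman kernel.
\newblock {\em Math. Z.}, 235:1--10, 2000.

\bibitem{BO95}
B.~Berndtsson and J.~Ortega-Cerd\`a.
\newblock On interpolation and sampling in Hilbert spaces of analytic functions.
\newblock {\em J. Reine Angew. Math.}, 464:109--128, 1995.

\bibitem{Ch18}
C.~Chu.
\newblock Density of polynomials in sub-Bergman Hilbert spaces.
\newblock arXiv:1806.11383.

\bibitem{CD78}
M.~J. Cowen and R.~G. Douglas.
\newblock Complex geometry and operator theory.
\newblock {\em Acta Math.}, 141:187--261, 1978.

\bibitem{Do09}
R.~G. Douglas.
\newblock Operator theory and complex geometry.
\newblock {\em Extracta Math.}, 24:135--165, 2009.

\bibitem{DKT13}
R.~G. Douglas, H.-K. Kwon, and S.~Treil.
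\newblock Similarity of operators in the Bergman space setting.
\newblock arXiv:1203.4983.

\bibitem{HKZ00}
H.~Hedenmalm, B.~Korenblum, and K.~Zhu.
\newblock {\em Theory of Bergman spaces}.
\newblock Springer, New York, 2000.

\bibitem{JKX19}
K.~Ji, H.-K. Kwon, and J.~Xu.
\newblock $N$-hypercontractivity and similarity of Cowen--Douglas operators.
\newblock arXiv:1901.09471.

\bibitem{JS12}
K.~Ji and J.~Sarkar.
\newblock Similarity of quotient Hilbert modules in the Cowen--Douglas class.
\newblock arXiv:1212.2707.

\bibitem{KT09}
H.-K. Kwon and S.~Treil.
\newblock Similarity of operators and geometry of eigenvector bundles.
\newblock {\em Publ. Mat.}, 53:417--438, 2009.

\bibitem{Lu26}
S.~Luo.
\newblock A note on the equality between de Branges--Rovnyak and Dirichlet spaces.
\newblock arXiv:2611.40784.

\bibitem{LS26}
S.~Luo and J.~Shen.
\newblock Vector-valued sub-Bergman spaces: range inclusions and nonrigidity.
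\newblock arXiv:2609.34694.

\bibitem{LZ23}
S.~Luo and K.~Zhu.
\newblock Sub-Bergman Hilbert spaces on the unit disk III.
\newblock arXiv:2302.01980.

\bibitem{MR21}
J.~Mashreghi and T.~Ransford.
\newblock Weakly multiplicative distributions and weighted Dirichlet spaces.
\newblock arXiv:2108.01185.

\bibitem{MS65}
C.~A. McCarthy and J.~Schwartz.
\newblock On the norm of a finite Boolean algebra of projections, and applications
to theorems of Kreiss and Morton.
\newblock {\em Comm. Pure Appl. Math.}, 18:191--201, 1965.

\bibitem{Oh94}
T.~Ohsawa.
\newblock On the extension of $L^2$ holomorphic functions IV: a new density concept.
\newblock In {\em Geometry and analysis on complex manifolds}, pages 157--170.
World Scientific, 1994.

\bibitem{Sa97}
D.~Sarason.
\newblock Local Dirichlet spaces as de Branges--Rovnyak spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 125:2133--2139, 1997.

\bibitem{Sh02}
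S.~Shimorin.
\newblock Complete Nevanlinna--Pick property of Dirichlet-type spaces.
\newblock {\em J. Funct. Anal.}, 191:276--296, 2002.

\bibitem{Si83}
B.~Simon.
\newblock Semiclassical analysis of low lying eigenvalues I.
\newblock {\em Ann. Inst. H. Poincar\'e Sect. A}, 38:295--308, 1983.

\bibitem{Zh96}
K.~Zhu.
\newblock Sub-Bergman Hilbert spaces on the unit disk.
\newblock {\em Indiana Univ. Math. J.}, 45:165--176, 1996.

\bibitem{Zh03}
K.~Zhu.
\newblock Sub-Bergman Hilbert spaces in the unit disk, II.
\newblock {\em J. Funct. Anal.}, 202:327--341, 2003.

\end{thebibliography}

\end{document}
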